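\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\row}{\mathrm{row}}

\title{On the largest possible spectral radius of a random matrix\\
with a variance profile under a moment assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An explicit number $r_p$, computed from the closed walks of the variance
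profile, is shown to bound asymptotically the spectral radius of a
non-Hermitian random matrix whose independent centered entries have a moment of
order $p\geq2$. Whenever $r_p$ exceeds the square root of the spectral radius
of the profile, no smaller bound holds for all such entries. The result covers
the profiles with bounded row sums whose elements are smaller than every power
of $1/\log n$, and all values of $p$ with at most one exception. Examples show
that neither the logarithmic condition nor the exception can be removed. For
$p=2$ and entries that need not be identically distributed, it follows that the
determinant condition of Hachem and Louvaris is necessary as well as
sufficient. Their other assumption is also replaced with a necessary one. The
main tool is a diagonal similarity which depends on the random matrix and yet
leaves its entries conditionally independent.
\end{abstract}

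\section{Problem description and results}

For each $n\geq1$, we are given a deterministic matrix
$S^{(n)}=[s^{(n)}_{ij}]_{i,j=1}^n$ with non-negative elements, and independent
complex random variables $(W^{(n)}_{ij})_{i,j\in[n]}$ with mean zero and unit
variance. We are interested in the spectral radius $\rho(X^{(n)})$ of the matrix
with elements
\[
X^{(n)}_{ij}=\sqrt{s^{(n)}_{ij}}\,W^{(n)}_{ij}.
\]
The superscript $^{(n)}$ will usually be dropped. For $p\geq2$, we say that the
array $W$ belongs to the class $\cM_p$ if the family
$(|W^{(n)}_{ij}|^p)_{n,i,j}$ is uniformly integrable. This is the case for
i.i.d.\ arrays with a finite $p$-th moment, where ``i.i.d.'' always means that
the common law does not depend on $n$. Our aim is to find the best bound on
$\rho(X)$ that is valid throughout $\cM_p$. Two assumptions on the profile will
be used.

\begin{assumption}\label{as-S}
There are a constant $C_S>0$ and a sequence $K_n\to\infty$ such that:
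\begin{enumerate}[(i)]
\item all the row sums of $S^{(n)}$, or all its column sums, are at most $C_S$;
\item $s^{(n)}_{ij}\leq1/K_n$ for all $i,j\in[n]$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as-K}
$\log K_n/\log\log n\to\infty$.
\end{assumption}

Hachem and Louvaris \cite[Th.~1.3]{HL} proved that if $W$ is i.i.d., if
Assumption~\ref{as-S} holds, and if
\begin{equation}\label{det}
\forall\varepsilon\in(0,1],\quad
\liminf_n\min_{\gamma\in[0,1-\varepsilon]}\det(I-\gamma S)>0,
\end{equation}
then
\begin{equation}\label{conf}
\forall\varepsilon>0,\quad\PP[\rho(X)\geq1+\varepsilon]\xrightarrow[n\to\infty]{}0.
\end{equation}
Condition~\eqref{det} forces $\tr S^2$ to stay bounded. It therefore excludes,
for instance, the symmetric band profiles of width $o(n)$. We shall see that it
is the case $p=2$ of a family of sharp conditions.

Let $\|M\|_a$ be the $\ell^a$ norm of the family of the elements of a matrix
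$M$. For $k\geq1$, put
\[
A_k=A^{(n)}_k=\bigl[\,s_{ij}\,(S^{k-1})_{ji}\,\bigr]_{i,j=1}^n .
\]
The element $(i,j)$ of $A_k$ is the total weight of the closed walks of length
$k$ that start with the edge $(i,j)$, and $\|A_k\|_1=\tr S^k$. With
$\inf\emptyset=\infty$, define for $p\geq2$
\begin{equation}\label{rp}
r_p=\inf\Bigl\{x>0\ :\ \limsup_n\ \sup_{k\geq1}\ x^{-2k}\|A_k^{(n)}\|_{p/2}<\infty\Bigr\},
\end{equation}
and let
\[
r_S=\limsup_n\sqrt{\rho(S^{(n)})},\qquad p_c=\inf\{p\geq2: r_p<\infty\}.
\]
By Lemma~\ref{basic} below, $r_p$ is non-increasing in $p$, it is at least
$r_S$, and \eqref{det} is equivalent to $r_2\leq1$. Our main result consists of
the next two theorems.

\begin{thm}\label{th-main}
Suppose that Assumptions~\ref{as-S} and~\ref{as-K} hold. Let $p=2$, or let
$p>2$ with $p\neq p_c$. Then, for every array in $\cM_p$,
\[
\forall x>r_p,\quad\PP[\rho(X)\geq x]\xrightarrow[n\to\infty]{}0.
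\]
\end{thm}

\begin{thm}\label{th-conv}
Suppose that Assumptions~\ref{as-S} and~\ref{as-K} hold. Let $p\geq2$ and
$r_S<x<r_p$. Then there is an array in $\cM_p$ for which
\[
\limsup_n\PP[\rho(X)\geq x]>0.
\]
If $p\neq p_c$, this array can be chosen i.i.d.
\end{thm}

\begin{cor}\label{cor}
Suppose that Assumptions~\ref{as-S} and~\ref{as-K} hold and that $\rho(S)\to1$.
\begin{enumerate}[(i)]
\item The confinement \eqref{conf} holds for every array in $\cM_2$ if and only
if \eqref{det} holds.
\item For $p\geq2$ with $p\neq p_c$, it holds for every i.i.d.\ array with a
finite $p$-th moment if and only if $r_p=1$.
\end{enumerate}
\end{cor}

For $p=2$, the upper bound does not need Assumption~\ref{as-K}, and
Assumption~\ref{as-S} can be relaxed to a condition which is necessary. The
following theorem contains \cite[Th.~1.3]{HL}.

\begin{thm}\label{th-two}
Let $(S^{(n)})$ be any sequence of profiles with $r_2<\infty$. If
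\begin{equation}\label{diag}
\forall k\geq1,\quad\max_i\,(S^k)_{ii}\xrightarrow[n\to\infty]{}0,
\end{equation}
then $\PP[\rho(X)\geq x]\to0$ for every $x>r_2$ and every array in $\cM_2$. If
\eqref{diag} fails and the $W_{ij}$ are standard complex Gaussian, then
$\limsup_n\PP[\rho(X)\geq x]>0$ for every $x>0$.
\end{thm}

Some examples, detailed in Section~\ref{sec-cases}, may help in reading these
statements. If $S$ is stochastic, a $p$-th moment yields \eqref{conf} as soon as
$K_n\geq cn^{2/p}$, and this is optimal for band matrices. For profiles
describing many long products of random matrices, $r_p$ takes a continuum of
values above $r_S$, so that the theorems locate the outliers in the worst case.
Finally, Theorem~\ref{th-main} can fail at $p=p_c>2$. It also fails if
Assumption~\ref{as-K} is weakened to $K_n\geq(\log n)^\gamma$, however large
$\gamma$ is.

\medskip

Let us compare with earlier work. For $s_{ij}=1/n$, the bound \eqref{conf} goes
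back to Geman \cite{Gem} and to Bai and Yin \cite{BY}. It was obtained by
Bordenave, Caputo, Chafa\"{\i} and Tikhomirov \cite{BCCT} for symmetric laws with
$2+\varepsilon$ moments, and by Bordenave, Chafa\"{\i} and Garc\'{\i}a-Zelada
\cite{BCG} with two moments. Flat profiles with all moments were treated in
\cite{AEK}, and sparse inhomogeneous matrices with bounded entries in
\cite{BBK}. Besides \cite{HL}, the closest work is that of Han \cite{Han}, whose
bounds are expressed through the largest variance and the row sums of the powers
of $S$. For light tails, they reach polylogarithmic values of $K_n$, which we do
not cover. The first version of \cite{Han} treats symmetric entries with
$2+\varepsilon$ moments when $s_{ij}=O(1/n)$, and leaves open the trade-off
between sparsity and moments. The abstract of its revised version announces,
still for symmetric entries, a bound with the optimal dependence on the
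sparsity. Our results require no symmetry, and the threshold they give is exact
for each sequence of profiles taken individually.

\medskip

The proof in \cite{HL} rests on the tightness of $\det(I-zX)$, which is no
longer available without \eqref{det}. For $p>2$ we look instead for a diagonal
similarity that makes all the off-diagonal elements of $X$ small. As $X$ may
have very large elements, this similarity has to depend on $X$. Our key theorem
says that such a dependence is harmless. It makes no assumption on $S$.

\begin{thm}\label{th-key}
Let $p>2$ and assume that $\sup_{n,i,j}\E|W_{ij}|^p<\infty$. Fix $\sigma>0$ and
a sequence $(\Lambda_n)$ with $\log\Lambda_n/\log\log n\to\infty$. Let $\cG_n$
be the event that there exists $d\in(0,\infty)^n$ such that, for all $i\in[n]$,
\begin{equation}\label{gauge}
\sum_{j\neq i}s_{ij}d_j<\sigma^2d_i\quad\text{and}\quad
\Lambda_n\max_{j\neq i}\,(s_{ij}+|X_{ij}|^2)\,d_j<d_i .
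\end{equation}
Then, for every $\varepsilon>0$,
\[
\PP\Bigl[\cG_n\cap\bigl\{\rho(X)\geq(1+\varepsilon)(\sigma+\max_i|X_{ii}|)\bigr\}\Bigr]
\xrightarrow[n\to\infty]{}0.
\]
\end{thm}

The idea is to choose $d$ as the solution of a fixed point equation which is
determined by at most one element in each row of $X$. Given these elements, the
other ones are independent and truncated.

\begin{rem}
We do not address the lower bound $\rho(X)\geq\sqrt{\rho(S)}-o(1)$; see
\cite{AEK,Han,HS} for results in this direction. In particular,
Theorem~\ref{th-conv} says nothing when $r_p=r_S$. We also do not know whether
the value $p=p_c$ remains an exception in Theorem~\ref{th-main} when $K_n$ grows
as a power of $n$. Proposition~\ref{band} shows that it does not for band
matrices with their diagonal.
\end{rem}

\section{Case studies}\label{sec-cases}

The propositions of this section are proved in Section~\ref{sec-prfcases}. Some
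of the profiles are indexed by an integer $\ell\to\infty$ and have a dimension
$n_\ell$. For $n_\ell<n<n_{\ell+1}$, they are completed with zeros.

\subsection{Stochastic profiles and band matrices}

\begin{prop}\label{band}
Assume that $s_{ij}\leq1/K_n$ and that the row sums of $(S^{(n)})^k$ are bounded
uniformly in $n$ and $k$, as is the case when $S$ is stochastic. Let $p\geq2$
and let $W\in\cM_p$. Then \eqref{conf} holds in each of the following cases:
\begin{enumerate}[(i)]
\item $K_n\geq cn^{2/p}$ for some $c>0$;
\item $p>2$, the diagonal of $S$ vanishes, and $K_n\geq n^\alpha$ for some
$\alpha>1/(p-1)$.
\end{enumerate}
\end{prop}

For symmetric laws, (i) may overlap with the revised version of \cite{Han}. To
see that the proposition is sharp, let $S$ be a symmetric periodic band with
$K_n$ elements equal to $1/K_n$ in each row, under Assumption~\ref{as-K}. If the
band contains the diagonal, then $\|A_1\|_{p/2}^{p/2}=nK_n^{-p/2}$. By
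Theorem~\ref{th-conv}, Condition~(i) is then necessary for \eqref{conf} to hold
throughout $\cM_p$. With or without the diagonal,
$\|A_2\|_{p/2}^{p/2}=nK_n^{1-p}$, so the exponent $1/(p-1)$ in (ii) cannot be
lowered.

When $S$ is doubly stochastic and $W$ is i.i.d.\ with a bounded density, the
circular law holds by \cite[Th.~1.1]{HS}. In that case, the proposition shows
that $\rho(X)\to1$ in probability.

\subsection{Many long products}

Fix $a,b>0$, and let $N=\lceil e^{a\ell}\rceil$ and $K=\lceil e^{b\ell}\rceil$.
Arrange $\ell$ layers of $K$ indices along a cycle, and put $s_{ij}=1/K$ when
$j$ lies in the layer that follows the layer of $i$. Let $S$ be the direct sum
of $N$ such profiles. Then $\rho(X)^\ell$ is the largest of the spectral radii
of $N$ independent products of $\ell$ random matrices. Both assumptions hold,
and $\rho(S)=1$. The matrix $A_k$ vanishes unless $\ell$ divides $k$, in which
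case it has $N\ell K^2$ non-zero elements, all equal to $K^{-2}$. Hence $p_c=2$
and
\[
r_p=\max\Bigl\{1,\ \exp\Bigl(\frac{a-(p-2)b}{p}\Bigr)\Bigr\}.
\]
Thus, a $p$-th moment rules out the outliers exactly when $p\geq2+a/b$. For
smaller $p$, their largest possible asymptotic modulus is $r_p$.

\subsection{The restrictions in Theorem~\ref{th-main} are needed}

\begin{prop}\label{sharp}
\begin{enumerate}[(i)]
\item For each $p>2$, there are profiles satisfying Assumptions~\ref{as-S}
and~\ref{as-K} with $p_c=p$ and $r_p=1$, and an i.i.d.\ array with a finite
$p$-th moment, such that $\PP[\rho(X)\geq2]\to1$.
\item For each $\gamma>0$, there are profiles satisfying Assumption~\ref{as-S},
with $K_n\geq(\log n)^\gamma$ for large $n$ and $r_p=1$ for all $p>2$, such that
$\PP[\rho(X)\geq2^{1/(5\gamma)}]\to1$ when the $W_{ij}$ are standard complex
Gaussian.
\end{enumerate}
\end{prop}

\section{Proof of Theorems~\ref{th-main}, \ref{th-conv}, \ref{th-two}
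and~\ref{th-key}}

Below, $C$ and $c$ are positive constants that do not depend on $n$, the integer
$n$ is large, and ``w.h.p.'' means with a probability tending to one. We write
$\|M\|_\row$ for the largest Euclidean norm of a row of $M$. If $w$ is a walk or
a set of edges, $M_w$ is the product of the elements of $M$ along $w$.
Transposition changes neither $\rho(X)$ nor $r_p$, so whenever
Assumption~\ref{as-S} is used, we suppose that it bounds the row sums.

Three standard facts will be needed. First,
$\limsup_k|\tr M^k|^{1/k}=\rho(M)$ for every square matrix $M$. Second, a
polynomial $f$ of degree at most $k$ in Gaussian variables satisfies
\begin{equation}\label{hyper}
\|f\|_{L^a}\leq(a-1)^{k/2}\|f\|_{L^2},\qquad a\geq2,
\end{equation}
see \cite[Th.~5.10]{Jan}. Third, the Poincar\'e inequality
$\var F\leq\E|\nabla F|^2$ holds for a square integrable, locally Lipschitz
function $F$ of independent standard complex Gaussian variables.

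\subsection{Preliminary results}

\begin{lem}\label{basic}
The function $p\mapsto r_p$ is non-increasing, bounded below by $r_S$, and
continuous on $(p_c,\infty)$. Condition~\eqref{det} is equivalent to $r_2\leq1$.
\end{lem}

\begin{proof}
The norm $\|\cdot\|_a$ is non-increasing in $a$, and
$\|A_k\|_{p/2}\geq n^{-2}\tr S^k$. This gives the first two claims. Let
$p_c<p_0<p_1<p_2$, with $1/p_1=(1-t)/p_0+t/p_2$. H\"older's inequality yields
$r_{p_2}\leq r_{p_1}\leq r_{p_0}^{1-t}r_{p_2}^t$. Keeping $p_0$ fixed and
letting $p_1\uparrow p_2$, or $p_2\downarrow p_1$, we have $t\to1$ and we obtain
the continuity.

Since $\rho(S)$ is an eigenvalue of $S$, both \eqref{det} and $r_2\leq1$ imply
$r_S\leq1$. When $r_S\leq1$ and $\gamma<1$, we have
$-\log\det(I-\gamma S)=\sum_k\gamma^k\tr S^k/k$ for large $n$. These series stay
bounded for each $\gamma<1$ if and only if $r_2\leq1$.
\end{proof}

The next lemma is a walk count in the tradition of \cite{FK,Gem,BY}. We need a
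version that uses only row sums and tolerates small means.

\begin{lem}\label{moments}
Let $k,m\geq1$ and $L\geq2km$ be integers, and let $0<\delta\leq(L+1)^{-45}/8$.
Let $Y$ be an $n\times n$ matrix with independent elements, and put
$v_{ij}=\E|Y_{ij}|^2$. Assume that for all $i,j$ and all integers $2\leq l\leq L$,
\[
\sum_j|\E Y_{ij}|\leq\delta,\qquad\sum_jv_{ij}\leq1,\qquad v_{ij}\leq\delta^2,
\qquad\E|Y_{ij}|^l\leq v_{ij}\delta^{l-2}.
\]
Let $Z_{ij}=\sum_wc(w)Y_w$, where $w$ ranges over the walks of length $k$ from
$i$ to $j$, and the $c(w)$ are deterministic with $|c(w)|\leq1$. Then
$\E\bigl(\sum_j|Z_{ij}|^2\bigr)^m\leq2$ for every $i$.
\end{lem}

\begin{proof}
The expectation is a sum over families of $2m$ walks starting from the root
$i$. These walks come in $m$ couples, and the two walks of a couple have the
same endpoint. Call \emph{shape} such a family up to a relabeling of the
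vertices other than the root. Reading the walks one after the other, the edges
by which the vertices are first reached form a spanning tree directed away from
the root. An edge is \emph{good} if it is a tree edge and is traversed exactly
twice. The other edges are \emph{bad}. Let $b$ be the number of steps along bad
edges.

We first bound the contribution of a shape. An edge $e$ traversed $l$ times
gives a factor of modulus at most $|\E Y_e|$ if $l=1$, and at most
$v_e\delta^{l-2}$ if $l\geq2$. Outside the tree, we bound this factor by
$\delta^l$. We then sum over the labels, from the leaves to the root. A tree
edge yields at most $\delta$ if $l=1$, at most $1$ if $l=2$, and at most
$\delta^{l-2}\leq\delta^{l/3}$ if $l\geq3$. The shape thus contributes at most
$\delta^{b/3}$.

We now count the shapes. A \emph{position} is a walk together with a time in
$[k]$; there are at most $L$ positions. A vertex is \emph{special} if it is the
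root or an endpoint of a bad edge, and a position is special if its vertex is.
There are at most $2b$ special vertices besides the root. Each of them is
entered by at most two good steps, and the root by none. Hence there are at most
$5b$ special positions. A non-special vertex is occupied by exactly two
positions, which we call \emph{partners}. Since its outgoing edges are good,
either both partners are terminal, or both continue along the same edge.

Let us record each special position, together with the first position at the
same vertex (or the fact that this vertex is the root), and the partner of its
predecessor when there is one. This record determines the shape. Indeed, the
partner of a non-special position $x$ is found by backward induction along its
walk. If $x$ is terminal, its partner is the end of the other walk of the
couple. If the successor of $x$ is special, the partner of $x$ has been
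recorded. Otherwise, it is the predecessor of the partner of the successor of
$x$. There are at most $(1+L(L+1)^2)^{5b}\leq(L+1)^{15b}$ records, so the
expectation is at most $\sum_{b\geq0}\bigl((L+1)^{15}\delta^{1/3}\bigr)^b\leq2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-key}}

Write $X=D+X^\circ$, where $D$ is the diagonal part of $X$. In this proof,
$s_{ij}$ denotes the variance of $X^\circ_{ij}$, so that $s_{ii}=0$. Let
$M=\sup\E|W_{ij}|^p$, $\Lambda=\Lambda_n$, $\lambda=\Lambda^{1-2/p}$ and
$\alpha=\lambda/\Lambda$. Note that $\alpha\to0$.

\subsubsection*{A canonical scaling}
Given a matrix $Z$ and a non-negative vector $d$, put
\[
\Psi_Z(d)_i=\max\Bigl\{\sigma^{-2}\sum_js_{ij}d_j,\ \ \Lambda\max_js_{ij}d_j,\ \
\lambda\max_j|Z_{ij}|^2d_j\Bigr\}.
\]
The map $\Psi_Z$ is continuous, non-decreasing and positively homogeneous. The
equation
\begin{equation}\label{fix}
d=\one+\Psi_Z(d)
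\end{equation}
has at most one solution. Indeed, if $d$ and $d'$ are solutions and
$\kappa=\max_jd_j/d'_j>1$, then
$d\leq\one+\kappa\Psi_Z(d')<\kappa d'$ in every coordinate, which contradicts the
definition of $\kappa$. We denote the solution by $d(Z)$ when it exists.

On $\cG_n$, there is a positive vector $d$ with $\Psi_{X^\circ}(d)<d$. A large
multiple $d'$ of $d$ satisfies $\one+\Psi_{X^\circ}(d')\leq d'$. The iterates of
$\one+\Psi_{X^\circ}$ started from zero increase and stay below $d'$. Hence
$d(X^\circ)$ exists on $\cG_n$.

\subsubsection*{Conditional independence}
When $d=d(X^\circ)$ exists, define
\[
t_{ij}=\Bigl(\frac{d_i-1}{\lambda d_j}\Bigr)^{1/2},
\]
so that $|X^\circ_{ij}|\leq t_{ij}$ by \eqref{fix}. For $\pi:[n]\to[n+1]$, let
$\cE_\pi$ be the event that $d(X^\circ)$ exists and that, for each $i$, $\pi(i)$
is the smallest $j$ with $|X^\circ_{ij}|=t_{ij}$, where $\pi(i)=n+1$ if there is
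no such $j$. These events are disjoint and they cover $\cG_n$.

Fix $\pi$. Let $X^\pi$ be obtained from $X^\circ$ by keeping the elements
$(i,\pi(i))$ with $\pi(i)\leq n$ and setting the others to zero. We claim that
$\cE_\pi$ occurs if and only if the following two conditions hold, the $t_{ij}$
being now computed from $d(X^\pi)$:
\begin{enumerate}[(a)]
\item $d(X^\pi)$ exists, and $|X^\circ_{i\pi(i)}|=t_{i\pi(i)}$ whenever
$\pi(i)\leq n$;
\item $|X^\circ_{ij}|<t_{ij}$ for $j<\pi(i)$, and $|X^\circ_{ij}|\leq t_{ij}$ for
$j>\pi(i)$.
\end{enumerate}
On $\cE_\pi$, the deleted elements are not needed to attain the maxima in
$\Psi_{X^\circ}(d(X^\circ))$. Thus $d(X^\circ)$ solves \eqref{fix} for $X^\pi$,
and (a) and (b) follow by uniqueness. Conversely, under (a) and (b), the vector
$d(X^\pi)$ solves \eqref{fix} for $X^\circ$, so that $\cE_\pi$ occurs. This
proves the claim, and shows that $d(X^\circ)=d(X^\pi)$ on $\cE_\pi$.

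Condition (a) and the thresholds $t_{ij}$ depend on $X^\pi$ only, while (b)
constrains the other elements one by one. Therefore, given $\cE_\pi$, $X^\pi$
and $D$, the vector $d$ is deterministic and the other elements of $X^\circ$ are
independent. Each of them has its original law conditioned on its constraint in
(b). We write $\E'$ for this conditional expectation.

\subsubsection*{Conditional moments}
Let $Y_{ij}=X^\circ_{ij}\sqrt{d_j/d_i}$. The matrix $X$ is similar to $D+Y$, and
$|Y_{ij}|\leq\lambda^{-1/2}$. When $s_{ij}=0$, we have $Y_{ij}=0$ and we put
$\hat s_{ij}=0$. Otherwise, put
\[
\hat s_{ij}=\frac{s_{ij}d_j}{d_i-1}=\frac{s_{ij}}{\lambda t_{ij}^2}.
\]
By \eqref{fix}, $\sum_j\hat s_{ij}\leq\sigma^2$ and $\hat s_{ij}\leq1/\Lambda$.
Let $j\neq\pi(i)$ with $s_{ij}>0$. Under the original law of $X_{ij}$,
\[
\PP[|X_{ij}|\geq t_{ij}]\leq\lambda\hat s_{ij}\leq\alpha,\qquad
\E\bigl[|X_{ij}|\one_{|X_{ij}|\geq t_{ij}}\bigr]
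\leq Mt_{ij}(\lambda\hat s_{ij})^{p/2}\leq Mt_{ij}\hat s_{ij},
\]
where we used $\lambda^{p/2}=\Lambda^{p/2-1}$. Since $\E X_{ij}=0$ and
$t_{ij}\sqrt{d_j/d_i}\leq\lambda^{-1/2}$, it follows that
\[
\E'|Y_{ij}|^2\leq\frac{\hat s_{ij}}{1-\alpha},\qquad
|\E'Y_{ij}|\leq\frac{M\hat s_{ij}}{(1-\alpha)\sqrt\lambda}.
\]
Adding the contribution of the element $(i,\pi(i))$, we get
\[
\sum_j\E'|Y_{ij}|^2\leq\frac{\sigma^2}{1-\alpha}+\frac1\lambda,\qquad
\sum_j|\E'Y_{ij}|\leq\frac C{\sqrt\lambda}.
\]

Put $\sigma_1=(1+\varepsilon/2)\sigma$ and $t=\lceil(\log n)^2\rceil$. As
$\lambda$ exceeds every power of $\log n$, Lemma~\ref{moments} applies to
$Y/\sigma_1$ under $\E'$, with $m=1$, $L=2t$, $\delta=C\lambda^{-1/2}$ and any
$k\leq t$. In the expansion of $(D+Y)^t$, the terms with $k$ factors $Y$ form a
sum over the walks of length $k$, with coefficients that depend on $D$ only and
are bounded by $\binom tk\|D\|_\infty^{t-k}$. By Minkowski's inequality,
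\[
\bigl(\E'\|(D+Y)^t\|_2^2\bigr)^{1/2}
\leq\sqrt{2n}\sum_{k=0}^t\binom tk\|D\|_\infty^{t-k}\sigma_1^k
=\sqrt{2n}\,(\sigma_1+\|D\|_\infty)^t.
\]
Since $\rho(X)^t\leq\|(D+Y)^t\|_2$, the conditional probability that
$\rho(X)\geq(1+\varepsilon)(\sigma+\|D\|_\infty)$ is at most
$2n\bigl(\frac{1+\varepsilon/2}{1+\varepsilon}\bigr)^{2t}$. This bound does not
depend on the conditioning and tends to zero. Integrating it over the disjoint
events $\cE_\pi$ proves the theorem. \qed

\subsection{Construction of the scaling. Proof of Theorem~\ref{th-main} for $p>2$}

As in \cite{BCCT}, the large entries will be controlled through sums over
cycles. We use the following deterministic criterion. A simple cycle $\Gamma$
is directed, may be a loop, and has a length $|\Gamma|$.

\begin{lem}\label{cycles}
Let $H$ be a square matrix with non-negative elements. Assume that for each
index $e$,
\[
c_e:=\sum_{\Gamma\ni e}2^{|\Gamma|}H_\Gamma\leq1,
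\]
the sum being over the simple cycles through $e$. Then $\rho(H)<1$.
\end{lem}

\begin{proof}
For a set $U$ of indices and $e\in U$, let $g_U(e)$ be the total weight of the
closed walks from $e$ that stay in $U$, the empty walk included. We show by
induction on $|U|$ that $g_U(e)\leq2$. Consider a walk in $U$ which starts from
$e$ and stops at its first return to $e$. Cutting it at the successive last
visits, we decompose it into a simple cycle $(e,e_1,\ldots,e_{l-1})$ and, for
each $j$, a closed walk from $e_j$ in $U\setminus\{e,e_1,\ldots,e_{j-1}\}$. By
the induction hypothesis, the total weight $f$ of these first return walks is at
most $\sum_{\Gamma\ni e}2^{|\Gamma|-1}H_\Gamma\leq1/2$. Hence
$g_U(e)=1/(1-f)\leq2$.

It follows that $\sum_k\tr H^k<\infty$. The rational function
$\sum_{k\geq0}z^k\tr H^k=\tr(I-zH)^{-1}$ is therefore bounded on the unit disk,
which forces $\rho(H)<1$.
\end{proof}

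\begin{prop}\label{exist}
Suppose that Assumptions~\ref{as-S} and~\ref{as-K} hold. Let $2\leq p_0<p$ and
$\sigma>r_{p_0}$, and assume that $\sup\E|W_{ij}|^p<\infty$. Then
$\max_i|X_{ii}|\to0$ in probability, and there is $\theta>0$ such that
$\PP[\cG_n]\to1$ for $\Lambda_n=K_n^{\theta/2}$.
\end{prop}

\begin{proof}
Fix $a\in(p_0/2,p/2)$ and $r_{p_0}<x_0<x_1<x_2<\sigma$. We have
$\|A_k\|_a\leq\|A_k\|_{p_0/2}\leq Cx_0^{2k}$ for all $k$. For fixed $k$, we also
have $\|A_k\|_\infty\leq C_S^{k-1}/K_n\to0$, and thus $\|A_k\|_a\to0$. By
dominated convergence, the matrix
\[
B=\sum_{k\geq1}x_1^{-2k}A_k=\Bigl[s_{ij}\bigl((x_1^2I-S)^{-1}\bigr)_{ji}\Bigr]_{i,j=1}^n
\]
satisfies $\|B\|_a\to0$. Since $A_1$ is the diagonal of $S$, we have
$\E\sum_i|X_{ii}|^{2a}\leq C\|A_1\|_a^a\to0$, which is the first assertion.

Choose $\theta\in(0,1)$ so small that $2a/(1-\theta)\leq p$ and
$C_S^\theta x_2^{2(1-\theta)}<\sigma^2$. The variables
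\[
\xi_{ij}=(1+|W_{ij}|^2)^{1/(1-\theta)}
\]
have $L^a$ norms bounded by a constant $b$. Put $\kappa=x_2^2/x_1^2-1$ and
$\beta=\kappa/(2b)$, and define the non-negative matrices
\[
T=[\beta s_{ij}\xi_{ij}]_{i,j=1}^n,\qquad R=(x_2^2I-S)^{-1},\qquad
H_{(i,j),(i',j')}=T_{ij}R_{ji'}.
\]
The matrix $H$ is indexed by the edges $e=(i,j)$. A simple cycle of $H$ involves
distinct, hence independent, variables $\xi_e$. By Minkowski's inequality, the
sum $c_e$ of Lemma~\ref{cycles} satisfies
\[
\|c_e\|_{L^a}\leq\sum_{l\geq1}\kappa^l\,s_{ij}\bigl(R(SR)^{l-1}\bigr)_{ji}
=\kappa\,s_{ij}\bigl((x_2^2I-(1+\kappa)S)^{-1}\bigr)_{ji}
=\frac\kappa{1+\kappa}B_{ij}.
\]
Consequently, $\PP[\max_ec_e>1]\leq\|B\|_a^a\to0$, and $\rho(H)<1$ w.h.p.

Since $\tr H^l=\tr(RT)^l$ for all $l\geq1$, we have $\rho(RT)<1$ on this event.
The positive vector $u=\sum_{l\geq0}(RT)^lR\one$ then satisfies
$x_2^2u=\one+(S+T)u$. Let $d_i=u_i^{1-\theta}$. By H\"older's inequality,
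\[
\sum_js_{ij}d_j\leq\Bigl(\sum_js_{ij}\Bigr)^\theta\Bigl(\sum_js_{ij}u_j\Bigr)^{1-\theta}
\leq C_S^\theta x_2^{2(1-\theta)}d_i<\sigma^2d_i.
\]
Moreover,
\[
(s_{ij}+|X_{ij}|^2)d_j=s_{ij}^\theta\,(s_{ij}\xi_{ij}u_j)^{1-\theta}
\leq K_n^{-\theta}(x_2^2/\beta)^{1-\theta}d_i.
\]
Thus $d$ satisfies \eqref{gauge} for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main} for $p>2$]
If $p<p_c$, then $r_p=\infty$ and there is nothing to prove. Let $p>p_c$ and
$r_p<\sigma<x$. By Lemma~\ref{basic}, there is $p_0\in(p_c,p)$ with
$r_{p_0}<\sigma$. The result follows from Proposition~\ref{exist} and
Theorem~\ref{th-key}.
\end{proof}

\subsection{Proof of Theorem~\ref{th-conv}}

We shall add rare large entries to a Gaussian matrix. The first part of the next
lemma shows that one such entry can create an outlier. The second part, a
quantitative form of the subharmonicity of the spectral radius due to Vesentini
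\cite{Ves}, shows that the other large entries cannot always destroy it.

\begin{lem}\label{phase}
Let $U$ and $V$ be deterministic $n\times n$ matrices.
\begin{enumerate}[(i)]
\item If $V$ has rank one and $|\tr(VU^{k-1})|>2y^k$ for some $k\geq1$ and
$y>0$, then $\rho(U+\zeta_0V)\geq y$ for some complex $\zeta_0$ with
$|\zeta_0|\leq1/2$.
\item If $|\zeta_0|\leq1/2$, $\varepsilon\in(0,1]$, and $\zeta$ is uniform on
the unit circle, then
\[
\PP\bigl[\rho(U+\zeta V)\geq e^{-2\varepsilon}\rho(U+\zeta_0V)\bigr]\geq\varepsilon^2/12.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $\rho(U+\zeta_0V)<y$ whenever $|\zeta_0|\leq1/2$. Then
$\psi(z)=z\tr(V(I-zU)^{-1})$ is holomorphic near the disk $|z|\leq1/y$, and on
this disk
\[
0\neq\det(I-z(U+\zeta_0V))=\det(I-zU)\,(1-\zeta_0\psi(z)).
\]
Hence $|\psi|<2$ there. Cauchy's estimate for the coefficient of $z^k$ gives
$|\tr(VU^{k-1})|\leq2y^k$, a contradiction.

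(ii) We may assume that $\rho_0=\rho(U+\zeta_0V)>0$. Choose $m$ such that the
polynomial $P(z)=\tr(U+zV)^m$ satisfies
$|P(\zeta_0)|\geq ne^{-\varepsilon m}\rho_0^m$, and let $u=m^{-1}\log|P|$. For
any complex $a$, the Fourier expansion of the logarithm shows that
$\var\log|\zeta-a|\leq\frac12\sum_{j\geq1}j^{-2}<1$. As $P$ has at most $m$
roots, $\var u(\zeta)\leq1$.

Let $\omega$ be the harmonic measure of the unit circle seen from $\zeta_0$. Its
density with respect to the uniform law is at most $3$. Under $\omega$, the
variance of $u$ is therefore at most $3$, and its mean is at least $u(\zeta_0)$
by subharmonicity. Cantelli's inequality yields
$\omega[u>u(\zeta_0)-\varepsilon]\geq\varepsilon^2/(3+\varepsilon^2)\geq\varepsilon^2/4$.
The same set has a uniform measure at least $\varepsilon^2/12$, and on this set
$n\rho(U+\zeta V)^m\geq|P(\zeta)|\geq ne^{-2\varepsilon m}\rho_0^m$.
\end{proof}

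\subsubsection*{Reduction}
Fix $r_S<\sigma_0<\sigma<x<y<y_1<r_p$. Let $u=(\sigma_0^2I-S)^{-1}\one$ and
$d_i=u_i^{1-\theta}$, where $\theta\in(0,1)$ is such that
$C_S^\theta\sigma_0^{2(1-\theta)}\leq\sigma^2$. Replacing $s_{ij}$ with
$s_{ij}d_j/d_i$ changes neither the matrices $A_k$ nor the spectrum of $X$. By
the computation that ends the proof of Proposition~\ref{exist}, we may thus
assume that
\begin{equation}\label{reduced}
\sum_js_{ij}\leq\sigma^2\quad\text{and}\quad s_{ij}\leq CK_n^{-\theta}.
\end{equation}
Since $y_1<r_p$, there are integers $k=k_n$ such that
$y_1^{-2k}\|A_k\|_{p/2}\to\infty$ along a subsequence. We work along this
subsequence. As $\|A_k\|_{p/2}\leq\tr S^k\leq n\sigma^{2k}$, we have
$k=O(\log n)$.

\subsubsection*{The Gaussian part}
For a matrix $Z$, write $\widehat Z=[\sqrt{s_{ij}}Z_{ij}]$. Let $g$ be a matrix
of independent standard complex Gaussian variables, and let $G=\widehat g$. For
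$e=(i,j)$, put
\[
f_e=\sqrt{s_{ij}}\,(G^{k-1})_{ji},\qquad\mu_e=(\E|f_e|^2)^{1/2},\qquad
\mu=\Bigl(\sum_e\mu_e^p\Bigr)^{1/p},\qquad F=\|f\|_p.
\]
For two walks $w$ and $w'$, the expectation $\E g_w\overline{g_{w'}}$ is
non-negative, and it is at least one if $w=w'$. Hence $\mu_e^2\geq(A_k)_e$, and
\[
\omega_n:=\mu/y_1^k\longrightarrow\infty.
\]
We claim that, w.h.p.,
\begin{equation}\label{gauss}
F\geq\mu/2\quad\text{and}\quad\max_e|f_e|\leq y^k.
\end{equation}

Apply Lemma~\ref{moments} to $G/\sigma$, with $m=\lceil\log n\rceil$, $L=2km$
and $\delta^2=L\|S\|_\infty/\sigma^2$. This is allowed by \eqref{reduced},
Assumption~\ref{as-K}, and the bound
$\E|g_e|^l=\Gamma(1+l/2)\leq l^{(l-2)/2}$. For $t\leq k$, we obtain
$\E\|G^t\|_\row^{2m}\leq2n\sigma^{2mt}$, and therefore
\begin{equation}\label{rows}
\bigl(\E\|G^t\|_\row^4\bigr)^{1/4}\leq C\sigma^t.
\end{equation}
Since $|f_e|\leq\|S\|_\infty^{1/2}\|G^{k-1}\|_\row$, the second part of
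\eqref{gauss} follows.

For the first part, observe that the $\ell^1$ norm of a row of $\widehat Z$ is
at most $\sigma$ times the Euclidean norm of the same row of $Z$. Thus
$\|\widehat ZG^t\|_2\leq\sigma\|Z\|_2\|G^t\|_\row$. Let $\partial_Zf$ be the
derivative of $g\mapsto f$ in the direction $Z$. If $\|Z\|_2=\|Z'\|_2=1$, then
\[
\Bigl|\sum_eZ'_e\,\partial_Zf_e\Bigr|
=\Bigl|\sum_{t=0}^{k-2}\tr\bigl(\widehat{Z'}G^t\widehat ZG^{k-2-t}\bigr)\Bigr|
\leq\sigma^2\sum_{t=0}^{k-2}\|G^t\|_\row\|G^{k-2-t}\|_\row.
\]
As $\|\cdot\|_p\leq\|\cdot\|_2$, the right-hand side bounds $|\nabla F|$. By the
Poincar\'e inequality and \eqref{rows}, $\var F\leq Ck^2\sigma^{2k}=o(\mu^2)$.
On the other hand, $F^2$ is the $\ell^{p/2}$ norm of $(|f_e|^2)_e$, so that
$\E F^2\geq\mu^2$ by Jensen's inequality. Hence $\E F\geq(1-o(1))\mu$, and
Chebyshev's inequality completes the proof of \eqref{gauss}.

\subsubsection*{From one large entry to an outlier}
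Let the $h_e$ be independent variables with rotation invariant laws, independent
of $g$, such that $\E|h_e|^2\leq\eta$. Let the $h'_e$ be further independent
circular complex Gaussian variables with variances $\eta-\E|h_e|^2$, and set
\begin{equation}\label{array}
W_e=\frac{g_e+h_e+h'_e}{\sqrt{1+\eta}}.
\end{equation}
These variables are centered and have unit variance. Write
$\tau_e=2y^k/|f_e|$, and note that $\tau_e\geq1$ under \eqref{gauss}. We shall
choose the laws of the $h_e$ in such a way that
\begin{equation}\label{many}
\sum_e\PP\bigl[|h_e|>\tau_e\,\big|\,g\bigr]\longrightarrow\infty
\quad\text{in probability}.
\end{equation}

Assume this for the moment. By conditional independence, w.h.p.\ there is an
edge $e$ with $|h_ef_e|>2y^k$. Condition on $g$ and on the moduli of all the
elements of $h$, and take the first such edge $e$. Write
$\sqrt{1+\eta}\,X=G+V+V'$, where the only non-zero element of $V$ is
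$V_e=\sqrt{s_e}h_e$. Conditionally, $(V,V')$ has the same law as
$(\zeta V,\zeta'V')$, with independent uniform phases $\zeta$ and $\zeta'$.
Moreover, $\tr(VG^{k-1})=h_ef_e$. Apply both parts of Lemma~\ref{phase} to
$(G,V)$, and then part (ii) to $(G+\zeta V,V')$ with $\zeta_0=0$. This gives
\[
\PP\Bigl[\rho(X)\geq\frac{e^{-4\varepsilon}y}{\sqrt{1+\eta}}\Bigr]
\geq\Bigl(\frac{\varepsilon^2}{12}\Bigr)^2-o(1).
\]
The threshold exceeds $x$ when $\varepsilon$ and $\eta$ are small enough. It
remains to achieve \eqref{many}.

\subsubsection*{An i.i.d.\ array when $p\neq p_c$}
There is $p'>p$ with $r_{p'}>x$. This follows from Lemma~\ref{basic} if $p>p_c$,
and any $p'\in(p,p_c)$ will do if $p<p_c$. Run the whole argument with $p'$ in
place of $p$. For a small fixed $\eta_0>0$, let
$\PP[|h_e|>t]=\eta_0t^{-p'}$ for $t\geq1$, and let $h_e=0$ with probability
$1-\eta_0$. With $\eta=\E|h_e|^2=\eta_0p'/(p'-2)$, the array \eqref{array} is
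i.i.d.\ and has a finite $p$-th moment. Under \eqref{gauss}, the sum in
\eqref{many} equals $\eta_0(F/(2y^k))^{p'}\geq\eta_0(\omega_n/4)^{p'}$, which
tends to infinity.

\subsubsection*{An array in $\cM_p$ in the general case}
Put $Q=(2p)^k\omega_n$ and $J=\{e:0<\mu_e/4\leq|f_e|\leq Q\mu_e\}$. By
\eqref{hyper},
\[
\E\sum_e|f_e|^p\one_{|f_e|>Q\mu_e}
\leq\sum_{e:\mu_e>0}\frac{\E|f_e|^{2p}}{(Q\mu_e)^p}\leq\omega_n^{-p}\mu^p.
\]
The edges with $|f_e|<\mu_e/4$ contribute at most $(\mu/4)^p$ to $F^p$. With
\eqref{gauss}, we deduce that $\sum_{e\in J}|f_e|^p\geq(\mu/4)^p$ w.h.p.

Let $I_e$ be the deterministic set of the integers $l\geq0$ such that
$2y^k/Q<2^l\mu_e\leq16y^k$. It has at most
$\nu=1+\log_2(8Q)=O(k+\log\omega_n)$ elements. Take $\eta=1/\omega_n$ and
\[
\PP[|h_e|=2^l]=\frac\eta\nu\,2^{-lp}\quad\text{for }l\in I_e,
\]
with $h_e=0$ otherwise. Then $\E|h_e|^2\leq\E|h_e|^p\leq\eta\to0$. The array
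\eqref{array}, completed with Gaussian variables outside the subsequence, thus
belongs to $\cM_p$. For $e\in J$ with $\tau_e\geq1$, the integer $l$ such that
$\tau_e<2^l\leq2\tau_e$ lies in $I_e$. So the sum in \eqref{many} is w.h.p.\ at
least
\[
\frac\eta\nu\sum_{e\in J}\Bigl(\frac{|f_e|}{4y^k}\Bigr)^p
\geq\frac{\omega_n^{p-1}(y_1/y)^{kp}}{16^p\,\nu}\longrightarrow\infty.
\]
Theorem~\ref{th-conv} is proved. \qed

\subsection{Proof of Theorem~\ref{th-two}. End of the proof of
Theorem~\ref{th-main}}

\subsubsection*{Sufficiency of \eqref{diag}}
The tightness and truncation steps follow \cite{BCG,HL}. What is new is the
estimate of the traces, which does not use row sums.

By scaling, we may assume that $r_2<x=1$. Fix $r_2<a<1$ and $1<R<1/a$, so that
$\tr S^k\leq Ca^{2k}$ for all $k$. We have
$q_n(z):=\det(I-zX)=\sum_E\pm z^{|E|}X_E$, where $E$ ranges over the edge sets of
the unions of vertex-disjoint simple cycles. The $X_E$ are orthogonal, whence,
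for $|z|\leq R$,
\[
\E|q_n(z)|^2=\sum_E|z|^{2|E|}S_E
\leq\exp\Bigl(\sum_{k\geq1}\frac{R^{2k}\tr S^k}{k}\Bigr)\leq C.
\]
By the Cauchy formula and Montel's theorem, $(q_n)$ is tight in the space of
holomorphic functions on $\{|z|<R\}$.

Let $M_n\to\infty$ be a sequence to be chosen. Let $W'_e$ be the centered
version of $W_e\one_{|W_e|\leq M_n}$, and define $X'$ and $q'_n$ accordingly. We
have $\E|W'_e|^2\leq1$, and $\eta_n=\max_e\|W_e-W'_e\|_{L^2}\to0$ by uniform
integrability. By orthogonality again,
\[
\E|q_n(z)-q'_n(z)|^2\leq\eta_n^2\sum_E|E|^2|z|^{2|E|}S_E\longrightarrow0,
\]
uniformly on the compact subsets of $\{|z|<R\}$. Thus $(q_n)$ and $(q'_n)$ have
the same limit points in distribution.

Fix $k$. The quantity $\E|\tr X'^k|^2$ is a sum over the couples of closed walks
of length $k$ in which each edge is traversed at least twice in total. We sort
them by shape. Suppose first that each vertex is visited exactly twice. Each
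vertex then has a single outgoing edge. So either both walks go once around the
same simple cycle, or each goes twice around its own simple cycle. These terms
contribute at most $k\tr S^k+(\tr S^{k/2})^2$, the last term being absent for
odd $k$.

Consider now a shape with a vertex $v_0$ visited at least three times. Decompose
the two walks into simple cycles $\Gamma_1,\ldots,\Gamma_N$. Each vertex belongs
to at least two of them, and $v_0$ to at least three. The contribution of the
shape is at most $(2M_n)^{2k}\sum\prod_tS_{\Gamma_t}^{1/2}$, where the sum is
over all the labelings of the vertices. For two or more non-negative functions
$\varphi_t$, one has
$\sum_i\prod_t\varphi_t(i)\leq\prod_t(\sum_i\varphi_t(i)^2)^{1/2}$. We apply this
successively to the labels of all the vertices but $v_0$, as in Finner's
inequality \cite{Fin}, and we obtain
\[
\sum\prod_tS_{\Gamma_t}^{1/2}
\leq\prod_{t:\,v_0\notin\Gamma_t}\bigl(\tr S^{|\Gamma_t|}\bigr)^{1/2}\
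\sum_i\prod_{t:\,v_0\in\Gamma_t}\bigl(S^{|\Gamma_t|}\bigr)_{ii}^{1/2}
\leq C_k\max_{l\leq k}\max_i\,(S^l)_{ii}^{1/2}.
\]
In the last step, one factor is bounded by its maximum, and the same inequality
is applied to the remaining ones, of which there are at least two. By
\eqref{diag}, we can let $M_n$ grow so slowly that these shapes have a vanishing
contribution for every $k$. Then
\[
\limsup_n\E|\tr X'^k|^2\leq Cka^{2k},
\]
with a constant $C$ that does not depend on $k$.

Let $q$ be a limit point of $(q'_n)$. Since $q(0)=1$, we can write
$q(z)=\exp(-\sum_{k\geq1}T_kz^k/k)$ near zero. The variable $T_k$ is given by the
same polynomial in the first $k$ coefficients of $q$ as $\tr X'^k$ is in those
of $q'_n$. By Fatou's lemma, $\E|T_k|^2\leq Cka^{2k}$. The series therefore
converges almost surely on $\{|z|<R\}$, and $q$ has no zero there. The functions
having a zero in the closed unit disk form a closed set, and $\rho(X)\geq1$ means
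that $q_n$ belongs to this set. The portmanteau theorem gives
$\PP[\rho(X)\geq1]\to0$.

\subsubsection*{Necessity of \eqref{diag}}
Suppose that $(S^k)_{vv}\geq c$ along a subsequence, for a fixed $k$ and some
$v=v_n$. Split the closed walks from $v$ at their returns to $v$. Along a
further subsequence, there is $l\leq k$ such that the walks from $v$ that first
return to $v$ at time $l$ have a total weight at least $c'>0$.

Write $X=U+V$, where $V$ contains the row $v$ of $X$ and $U$ the other rows.
Given $U$, the variable $\tr(VU^{l-1})$ is circular complex Gaussian with
variance $\Sigma=\sum_js_{vj}|(U^{l-1})_{jv}|^2$. We have $\E\Sigma\geq c'$, and
$\E\Sigma^2\leq9^{l-1}(\E\Sigma)^2$ by \eqref{hyper}. The Paley--Zygmund
inequality gives $\PP[\Sigma\geq c'/2]\geq9^{-l}$. Hence, for $y=e^2x$, the
probability that $|\tr(VU^{l-1})|>2y^l$ is bounded away from zero. Since $(U,V)$
and $(U,\zeta V)$ have the same law, Lemma~\ref{phase} with $\varepsilon=1$ shows
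that $\limsup_n\PP[\rho(X)\geq x]>0$. \qed

\medskip

Assumption~\ref{as-S} implies $(S^k)_{ii}\leq C_S^{k-1}/K_n$, hence
\eqref{diag}. This settles the case $p=2$ of Theorem~\ref{th-main}.
Corollary~\ref{cor} follows from Theorems~\ref{th-main} and~\ref{th-conv} and
Lemma~\ref{basic}.

\section{Proofs for Section~\ref{sec-cases}}\label{sec-prfcases}

\subsection{Proof of Proposition~\ref{band}}

Writing $S^k=S^{k-1}S$, we see that $\|S^k\|_\infty\leq C/K_n$ uniformly in
$k\geq1$. In case (i) with $p=2$, this gives $\tr S^k\leq C$. Thus $r_2\leq1$,
and Theorem~\ref{th-two} applies.

Let $p>2$, and let $S^\circ$ be the matrix $S$ with its diagonal set to zero. The
associated matrices $A_k^\circ$ satisfy $A^\circ_1=0$ and, for $k\geq2$ and
$p_0\geq2$,
\[
\|A^\circ_k\|_{p_0/2}^{p_0/2}\leq(C/K_n)^{p_0/2}\sum_{i,j}s_{ij}^{p_0/2}
\leq CnK_n^{1-p_0}.
\]
This is bounded for $p_0=1+p/2$ in case (i), and for $p_0=\max(2,1+1/\alpha)$ in
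case (ii). In both cases $p_0<p$, and the number $r_{p_0}$ associated with
$S^\circ$ is at most one. The event $\cG_n$ does not involve the diagonal.
Proposition~\ref{exist}, applied to $S^\circ$, therefore shows that
$\PP[\cG_n]\to1$ for every $\sigma>1$ and a suitable $(\Lambda_n)$.

By Theorem~\ref{th-key}, it remains to check that $\max_i|X_{ii}|\to0$ in
probability. This is trivial in case (ii). In case (i), for $\eta>0$,
\[
\sum_i\PP[|X_{ii}|>\eta]\leq\frac n{\eta^pK_n^{p/2}}
\max_i\E\bigl[|W_{ii}|^p\one_{|W_{ii}|>\eta\sqrt{K_n}}\bigr]\longrightarrow0.
\]
This proves the proposition. \qed

\subsection{Proof of Proposition~\ref{sharp}}

(i) Let $K=2^\ell$ and $N=\lceil K^{\ell p/2}\rceil$. Let $S$ consist of $N$
disjoint directed cycles of length $\ell$, each edge having the variance $1/K$.
Since $\log n$ is of order $\ell^2$, both assumptions hold. The matrix $A_k$
vanishes unless $\ell$ divides $k$, in which case
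$\|A_k\|_{p'/2}=(N\ell)^{2/p'}K^{-k}$. It follows that $r_p=1$ and that
$r_{p'}=\infty$ for $p'<p$.

Fix $a$ with $a^{p-2}\geq2^{p+2}$. Choose a symmetric law with unit variance and
a finite $p$-th moment such that $\PP[|W|=a]=1/(2a^2)$ and
$\PP[|W|\geq t]\geq ct^{-p}(\log t)^{-2}$ for large $t$. The block of $X$
associated with a cycle has the spectral radius $K^{-1/2}\prod_e|W_e|^{1/\ell}$.
This is at least $2$ if the first $\ell-1$ variables have modulus $a$ and the
last one has modulus at least $(2\sqrt K)^\ell a^{1-\ell}$. That event has a
probability at least
\[
c\,(a^{p-2}/2)^{\ell-1}(2\sqrt K)^{-\ell p}\,\ell^{-4}\geq c\,2^\ell\ell^{-4}/N.
\]
The $N$ blocks being independent, $\rho(X)\geq2$ w.h.p.

(ii) Let $N=\lceil\exp(2^{\ell/(2\gamma)})\rceil$ and $m=N^\ell$. Take a layer
$L_0$ made of a single index, and layers $L_1,\ldots,L_\ell$ of $m$ indices
each. Give the variance $2/m$ to the edges from $L_{t-1}$ to $L_t$ for
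$t\in[\ell]$, and the variance $2^{-\ell}$ to the edges from $L_\ell$ to $L_0$.
Let $S$ be the direct sum of $N$ such profiles. Assumption~\ref{as-S} holds with
$C_S=2$ and $K_n=2^\ell$, and
$(\log n)^\gamma=O(\ell^\gamma2^{\ell/2})=o(K_n)$. Moreover, $\rho(S)=1$. The
matrix $A_k$ vanishes unless $\ell+1$ divides $k$. In that case, its elements are
at most $1/m$ and their sum is $N(\ell+1)$. For $p>2$, we get
$\sup_k\|A_k\|_{p/2}^{p/2}\leq N(\ell+1)m^{1-p/2}\to0$, so that $r_p=1$.

The spectral radius of a block of $X$ is $|Y|^{1/(\ell+1)}$, where the scalar
$Y$ is the product of the $\ell+1$ Gaussian matrices met on the way from $L_0$
back to $L_0$. Multiplying them from left to right, we see that $|Y|^2$ has the
law of $\chi_0\chi_1\cdots\chi_\ell$. Here the factors are independent, $\chi_0$
is a standard exponential variable, and each of the other ones is an average of
$m$ independent standard exponential variables. The product
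$\chi_1\cdots\chi_\ell$ has mean one and variance $(1+1/m)^\ell-1\to0$, while
$\PP[\chi_0\geq\frac12\log N]=N^{-1/2}$. Hence, w.h.p., one of the $N$ blocks
satisfies $|Y|^2\geq\frac14\log N$. The conclusion follows, because
$(\frac14\log N)^{1/(2\ell+2)}\to2^{1/(4\gamma)}$. \qed

\end{document}
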